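\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Analytic proof of Shil'nikov homoclinics in the Lorenz-84 model:
existence, uniqueness and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without computer assistance, that the Lorenz-84 model with the
classical coefficients $a=1/4$, $b=4$ has a Shil'nikov homoclinic for every
$F\geq4$ and a suitable $G$. For arbitrary $a>0$ and $b\neq0$ we prove the same
for all large $F$. In this case we also give an asymptotic formula for $G$, and
show that it is the only homoclinic parameter of the saddle-focus in an
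exponentially larger interval, counting orbits with any number of loops.
\end{abstract}

\section{Introduction}

An orbit of a three dimensional flow which tends to the same saddle-focus in
both directions of time is called a Shil'nikov homoclinic. Depending on the
eigenvalues, it gives birth to a single limit cycle \cite{Sh63} or is
accompanied by chaotic dynamics \cite{Sh65}. Away from local bifurcations such
orbits are usually established by validated numerics, as in
\cite{Wilczak,CKP,CW}.

For the Lorenz-84 model \cite{Lorenz}, which has parameters $a,b,F,G$, curves
of homoclinics were found numerically in \cite{SNN,Veen}. Capi\'nski and
Wasieczko-Zaj\c{a}c \cite{CW} gave a computer assisted proof for
$(a,b,F)=(1/4,4,4)$. They enclosed $G$ in an interval shorter than $10^{-8}$.
They also proved that it is unique there, among homoclinics which stay near the
fixed point after their first return. We know of no other rigorous result on
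these orbits; the recent construction in \cite{Kang} is formal.

In this paper the single triple $(a,b,F)$ is replaced by unbounded regions.
Theorem \ref{th:A} gives existence for $b=4$, $a\leq1/4$ and $F\geq1/a$, which
includes the case of \cite{CW}. Theorem \ref{th:B} treats all $a>0$ and
$b\ne0$ for large $F$. It gives existence, uniqueness with no restriction on
the shape of the orbit, and the asymptotic value of $G$.

For $G=0$ the model is rotationally symmetric, and the unstable manifold returns
to the fixed point as a thin tube around the stable one. The forcing $G$
displaces the two manifolds relative to each other. To first order the
displacement is given by the Gamma function, and a homoclinic appears when it
equals the radius of the tube.

Several ingredients have a history. Analytic shooting arguments for homoclinics
were developed for the Lorenz-63 system in \cite{HT,Chen,Leonov}. Comparing a
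point of one manifold with a closed curve on the other is standard near
fold--Hopf points \cite{BV,BIS}. The displacement is the effect which limits the
delay in a slow passage through a Hopf bifurcation \cite{Shishkova,Neishtadt}.
Our exclusion of orbits with several loops is a quantitative form of the
argument of \cite{Sh63}.

Section \ref{sec:prel} lists standard tools, and section \ref{sec:model}
presents the model and the theorems. Section \ref{sec:crit} gives a criterion
for a homoclinic, which is verified in section \ref{sec:bounds} to prove Theorem
\ref{th:A}. Section \ref{sec:param} studies how the manifolds move with $G$, and
section \ref{sec:unique} proves Theorem \ref{th:B}. Two integrals are estimated
in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $W^s$, $W^u$ for stable and unstable manifolds, $\|\cdot\|$ for the
supremum norm, and $A\sim B$ for $A/B\to1$. Complex powers take their principal
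values. Decimal constants in inequalities are rounded in the safe direction.

\subsection{Stirling's formula}

For $\re z>0$ we have \cite[\S5.11(ii)]{DLMF}
\begin{equation}\label{eq:stirling}
\Gamma(z)=\sqrt{2\pi/z}\;z^ze^{-z+\rho(z)},\qquad|\rho(z)|\leq\frac1{6|z|}.
\end{equation}

\subsection{Logarithmic norms and strong unstable manifolds}

The logarithmic norm of a real matrix is the largest eigenvalue of its symmetric
part. If the Jacobian of a vector field has logarithmic norm at most $\mu$ on a
convex set, then the distance between two solutions in this set grows at most by
the factor $e^{\mu t}$.

Suppose that a smooth family of vector fields vanishes at the origin, and that
for a compact set of parameters the eigenvalues there are $0$ and a pair with
real part $1$. Then for all nearby parameters the pair has a local strong
unstable manifold of uniform size, which is $C^3$ jointly in the point and the
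parameters \cite{HPS}.

\section{The Lorenz-84 model and the main results}\label{sec:model}

The equations are
\begin{equation}\label{eq:L84}
\begin{aligned}
\dot X&=-Y^2-Z^2-aX+aF,\\
\dot Y&=XY-bXZ-Y+G,\\
\dot Z&=bXY+XZ-Z.
\end{aligned}
\end{equation}
We assume $a>0$ and put $f=F-1$, $\beta=1+ib$. Let $O$ be the fixed point with
the largest $X$ coordinate. This is the point considered in \cite{CW}.

\begin{theorem}\label{th:A}
Let $b=4$, $0<a\leq1/4$ and $F\geq1/a$. Then for some $G\in(0,aF/4)$ the point
$O$ is a saddle-focus with a homoclinic orbit. In particular, this holds for
$a=1/4$, $b=4$ and every $F\geq4$.
\end{theorem}

\begin{theorem}\label{th:B}
For every $b\neq0$ there is $K>0$ with the following property. If $F\geq7/3$ and
$f\geq Ka$, then $O$ is a saddle-focus for all
\[
0<G\leq f^2e^{-f/(10a)},
\]
and it has a homoclinic orbit for exactly one value $G^*$ in this interval. As
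$f/a\to\infty$, uniformly in $F\geq7/3$,
\begin{equation}\label{eq:Gstar}
G^*\sim\frac{2af}{e}\left(\frac2{e^2}\right)^{f/a}
\left|\frac{(\beta f/a)^z}{\Gamma(z)}\right|,\qquad z=\frac{f+ibF}a.
\end{equation}
\end{theorem}

For fixed $a,b$ and $F\to\infty$, formula \eqref{eq:stirling} reduces
\eqref{eq:Gstar} to
\[
G^*\sim\frac1e\sqrt{\frac{2a}\pi}\,(1+b^2)^{1/4}f^{3/2}
\left(\frac2e\right)^{f/a}.
\]

\begin{corollary}
Given $a>0$ and $b\in\mathbb R$, system \eqref{eq:L84} has a Shil'nikov
homoclinic for some $F,G$ if and only if $b\neq0$.
\end{corollary}

\begin{proof}
Only $b=0$ needs discussion. If $G\neq0$, all fixed points lie in the invariant
plane $Z=0$. The two dimensional manifold of a saddle-focus then lies in this
plane, and the branches of its one dimensional manifold lie outside it. If
$G=0$, the only isolated fixed point is $(F,0,0)$, whose eigenvalues are real.
\end{proof}

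\begin{remark}
At $(a,b,F)=(1/4,4,4)$ the right side of \eqref{eq:Gstar} is about $0.0752$,
while the value validated in \cite{CW} is $0.075276\ldots$ This is only a
consistency check, since we do not compute $K$ or the error term. In particular,
at $F=4$ we do not recover the enclosure or the uniqueness of \cite{CW}. The
numerical diagrams for $a=1/4$, $b=4$ suggest that homoclinics persist down to
the fold--Hopf value $F\approx1.684$; the range $F<4$ is left open. All our
homoclinics are of the simple, non-chaotic type.
\end{remark}

For a scale $c>0$, to be chosen, put $x=(X-1)/c$, $w=(Y+iZ)/c$ and take $ct$ as
the new time. Then
\begin{equation}\label{eq:sys}
\dot x=v(x)-|w|^2,\qquad\dot w=\lambda(x)w+g,
\end{equation}
where $v(x)=\ep(x_F-x)$, $\lambda(x)=\beta x+ib\delta$ and
\[
\ep=a/c,\qquad\delta=1/c,\qquad x_F=f/c,\qquad g=G/c^2\geq0.
\]
We write $r=|w|$ and $u=r^2$, so that
\[
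\dot u=2xu+2g\re w,\qquad|\dot r-xr|\leq g.
\]
Fixed points are given by $v|\lambda|^2=g^2$, $w=-g/\lambda$. Let $O=(x_*,w_*)$
and $r_*=|w_*|$. Then
\begin{equation}\label{eq:dev}
\dot x=-\ep(x-x_*)-(r^2-r_*^2),\qquad
\dot w=\lambda(x)(w-w_*)+\beta w_*(x-x_*).
\end{equation}
In the coordinates $(x,w,\bar w)$, the Gershgorin discs of the Jacobian at $O$
have
\begin{equation}\label{eq:gersh}
\text{centres }-\ep,\ \lambda(x_*),\ \overline{\lambda(x_*)}
\quad\text{and radii }2r_*,\ |\beta|r_*,\ |\beta|r_*.
\end{equation}

\begin{lemma}\label{lem:iso}
A solution which is bounded in the past satisfies $x\leq x_F$. If $0<m\leq x_*$
and $2|\beta|gr_*<\ep m^2$, then $O$ is the only solution with
$m\leq x\leq x_F$ for all $t\in\mathbb R$.
\end{lemma}

\begin{proof}
The first claim follows from $\dot v\geq-\ep v$. In the second, $r\leq g/m$,
since otherwise $r\to\infty$ and $x\to-\infty$. Variation of constants in
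\eqref{eq:dev} gives
\[
\|w-w_*\|\leq\frac{|\beta|r_*}m\|x-x_*\|,\qquad
\|x-x_*\|\leq\frac{2g}{\ep m}\|w-w_*\|,
\]
so both norms vanish.
\end{proof}

\section{A criterion for homoclinics}\label{sec:crit}

We identify each plane $x=\mathrm{const}$ with $\mathbb C$ by means of $w$.

\begin{lemma}\label{lem:wind}
Suppose that for $g\in[0,g_1]$ a fixed plane of this kind, not containing $O$,
contains a point $p(g)\in W^s(O)$ and a loop $C_g\subset W^u(O)$, both
continuous in $g$. Assume that $C_0$ has nonzero winding number about $p(0)$,
and that $C_{g_1}$ lies in a disc which does not contain $p(g_1)$. Then $O$ has
a homoclinic orbit for some $g\in(0,g_1)$.
\end{lemma}

\begin{proof}
The winding number is zero at $g_1$, and it can change only when
$p(g)\in C_g$.
\end{proof}

To locate $p(g)$ and $C_g$ we compare \eqref{eq:sys} with the system in which
$|w|^2$ is dropped. For $x<x_F$ let $x^0(t)=x_F-(x_F-x)e^{-\ep t}$, and set
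\[
J_+(x)=\int_0^\infty e^{-\int_0^t\lambda(x^0)}dt,\qquad
J_-(x)=\int_{-\infty}^0e^{-\int_0^t\lambda(x^0)}dt,\qquad I=J_++J_-.
\]
These functions satisfy $vJ_\pm'=\lambda J_\pm\mp1$. Hence, along solutions of
the full system \eqref{eq:sys},
\begin{equation}\label{eq:E}
E_\pm:=w\pm gJ_\pm(x)\qquad\text{satisfy}\qquad
\dot E_\pm=\lambda E_\pm\mp gJ_\pm'u.
\end{equation}
We will find that $E_+$ is small on $W^s$ and that $E_-$ is small on the
returning part of $W^u$. Thus $gI$ measures the displacement.

\begin{lemma}\label{lem:gamma}
With $z=(f+ibF)/a$ and $\zeta=\beta(x_F-x)/\ep$, we have
\[
I(x)=\ep^{-1}e^\zeta\zeta^{-z}\Gamma(z),\qquad
|I(-\delta)|\geq\ep^{-1}\sqrt{2\pi/|z|}\,e^{-1/(6|z|)}.
\]
\end{lemma}

\begin{proof}
Since $z=\lambda(x_F)/\ep$, the substitution $\tau=e^{-\ep t}$ gives
$I=\ep^{-1}\int_0^\infty\tau^{z-1}e^{\zeta(1-\tau)}d\tau$, which is the first
formula. At $x=-\delta$ we have $\zeta=z+1/a$, so
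\[
\zeta-z-z\ln(\zeta/z)=\int_0^{1/a}\frac{s\,ds}{z+s}
\]
has positive real part. The inequality follows from \eqref{eq:stirling}.
\end{proof}

\section{Explicit bounds on the invariant manifolds}\label{sec:bounds}

In this section we assume the hypotheses of Theorem \ref{th:A} and take
$c=\sqrt{aF}$. Put $L=1/\ep$ and $q=x+\delta$. Then
\begin{equation}\label{eq:range}
b=4,\quad0<4\ep\leq\delta\leq1,\quad v=1-\ep q,\quad
\lambda=\beta q-\delta=x+4iq.
\end{equation}
We consider $0\leq g\leq1/4$, and apply Lemma \ref{lem:wind} in the plane $q=0$.

\begin{lemma}\label{lem:J}
Assume \eqref{eq:range}. For $0\leq q<L$ we have $|J_+|\leq1.04$ and
$|J_+'|\leq2.41$. For $q\leq0$ we have
\[
|J_-|\leq\min\Big(\frac23,\frac1{3.8|q|}\Big),\qquad
|J_-'|\leq\min\Big(1.16,\frac{0.286}{q^2}\Big).
\]
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

On $3L/4\leq q<L$ the logarithmic derivative of $v|\lambda|^2$ is at most
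$17/(8q)-4/L<0$, and this function falls from at least $36$ to $0$. So $O$ is
the only fixed point with $q\geq3L/4$, and it depends smoothly on $g$. We have
\[
r_*\leq\frac g{3L}\leq\frac\ep{12},\qquad x_*=x_F-\frac{r_*^2}\ep>2.99.
\]
By \eqref{eq:gersh}, $O$ is a saddle-focus with $\dim W^s=1$ and $\dim W^u=2$.
Lemma \ref{lem:iso} applies with $m=1$.

\subsection{The stable manifold}

The stable eigenvector has a nonzero $x$ component, because $\lambda(x_*)$ is
not real. Let $S_g$ be the branch of $W^s$ on which $\dot x>0$ for large $t$.

\begin{lemma}\label{lem:Ws}
Followed backwards, $S_g$ reaches $q=0$ with $\dot x>0$ all the way. The point
of arrival satisfies $|p(g)+gJ_+(-\delta)|\leq0.047$.
\end{lemma}

\begin{proof}
Consider a half-line $[t,\infty)$ on which $q\geq0$, $\dot x\geq0$ and
$r\leq0.33$. The function $\Theta=4qu-2g\im w$ satisfies the identity
\[
\dot\Theta=x\Theta+4u(\dot x+qx),
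\]
and $\dot x+qx\geq1-\frac54q+q^2-u\geq\frac{39}{64}-0.33^2>\frac12$. Writing
$A(s)=\exp(-\int_t^sx)$, we obtain
\[
0\leq\int_t^\infty Au\,ds\leq-\tfrac12\Theta(t)\leq gr-2qr^2.
\]
Thus $2qr\leq g$ at time $t$. Also, by \eqref{eq:E} and Lemma \ref{lem:J},
\[
|E_+|\leq2.41g\int_t^\infty Au\,ds\leq0.151r.
\]
Hence $r\leq0.26+0.151r$, which gives $r<0.31$ and $|E_+|<0.047$.

Next we bound $\dot x$ from below. Let $y=x_*-x$. If $y\leq1/2$, then $x>2.49$.
As $y$ is nonincreasing, \eqref{eq:dev} gives
$|w-w_*|\leq|\beta|r_*y/2.49\leq2r_*y$, and therefore
$\dot x\geq(\ep-6r_*^2)y\geq\ep y/2$. If $y\geq1/2$ and $q\geq L/2$, then
$r\leq\ep/4$ and $\dot x\geq\ep/2-\ep^2/16$. If $q\leq L/2$, then
$\dot x\geq0.4$.

So the conditions on $r$ and $\dot x$ cannot fail in backward time while
$q\geq0$, and $q=0$ is reached in finite time.
\end{proof}

\subsection{The unstable manifold}

Write $\xi=-x$ and $V=1+\xi^2/16$. Then $v\leq V$ everywhere, since for $q<0$ we
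have $-\ep q\leq\delta(\xi-\delta)/4\leq\xi^2/16$.

\begin{lemma}\label{lem:down}
Every orbit in $W^u\setminus\{O\}$ reaches $x=1$. From the first such moment,
$\dot x<0$ up to and including its arrival at $x=-2.1$.
\end{lemma}

\begin{proof}
The orbit reaches $x=1$ by Lemma \ref{lem:iso}. We treat three ranges of $x$.

\emph{The range $x\geq1$.} Let $w_c=g/\overline{\lambda(x_F)}$ and
$Q=x^2+|w-w_c|^2$. Since $|\lambda(x_F)|\geq4L$, we have $|w_c|\leq1/64$,
$g\re w_c\leq1/1024$ and $|g-\bar w_c\lambda|\leq gv|\beta|/4\leq0.258v$. Hence
\[
\tfrac12\dot Q=xv+\re\big((g-\bar w_c\lambda)w\big)-g\re w_c
\geq v(x-0.258r)-\tfrac1{1024}.
\]
Where $Q=2.98^2$ and $x\geq1$, we have $v\geq0.005$ and $r\leq2.823$, so the
right side is at least $0.005\cdot0.27-1/1024>0$. At $O$ we have $Q>2.98^2$. This
inequality therefore persists until $x=1$, where it gives $u\geq7.79$.

\emph{The range $-1\leq x\leq1$.} Here $0<v\leq17/16$. As long as $u\geq7.1$, we
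have $\dot x<0$ and
\[
\frac d{d\xi}(x^2+u)=\frac{2xv+2g\re w}{u-v}\geq-0.221-0.36\max(\xi,0).
\]
So $x^2+u\geq8.79-0.622$, and $u\geq7.16$ throughout this range.

\emph{The range $1\leq\xi\leq2.1$.} Let $U(\xi)$ solve
\[
U'=-\frac{2\xi U+\frac12\sqrt U}{U-V},\qquad U(1)=7.16.
\]
By comparison, $u\geq U$ and $\dot x<0$ as long as $U>V$. Put
$s=U/V\in(1,6.74]$ and $P=U-V-V\ln s$. Then $P(1)>4.07$ and
\[
-P'-2\xi=\frac1{2\sqrt U}+\frac\xi8\ln s\leq\frac2{\sqrt{17s}}+\frac\xi8\ln s
\leq\max(0.486,\ 0.187+0.239\xi).
\]
The last step uses convexity in $\ln s$. The maximum is convex in $\xi$, so by
the trapezoid rule its integral over $[1,2.1]$ is less than $0.65$. Thus
$P>4.07-3.41-0.65=0.01$. Since $U=V$ would mean $P=0$, we have $U>V$ up to
$\xi=2.1$.
\end{proof}

\begin{lemma}\label{lem:up}
Every orbit in $W^u\setminus\{O\}$ meets $q=0$ a second time. The first two
intersections are transversal, and at the second one
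$|w-gJ_-(-\delta)|\leq0.26$.
\end{lemma}

\begin{proof}
If $\xi\geq1$ and $\dot x=0$, then $u=v\geq1$ and
$\ddot x=2\xi u-2g\re w>0$. Moreover $\dot r\leq-r+1/4$ for $\xi\geq1$, so the
orbit cannot stay in this region. By Lemma \ref{lem:down}, it turns at some
$\xi>2.1$ and then comes back to $\xi=1$ with $\dot x>0$.

Let $E=|E_-|$ and $\gamma=g|J_-'|$. By \eqref{eq:E} and Lemma \ref{lem:J}, for
$q\leq0$,
\[
\dot E\leq-\xi E+\gamma u,\qquad\gamma\leq0.29,\qquad|r-E|\leq1/6.
\]
For $\xi\geq2$ we have $|q|\geq1$, so $\gamma\leq0.072$ and $|r-E|\leq0.066$.
Define
\[
\bar E(\xi)=\begin{cases}
0.9+3(\xi-2),&2\leq\xi\leq2.1,\\
0.9\exp\big((\xi^2-4)/2.4\big),&1<\xi\leq2,\\
0.26-\xi(1-\xi)/10,&\delta\leq\xi\leq1.
\end{cases}
\]
We claim that $E\leq\bar E$ on the way back. At $\xi=2.1$ we have $u\leq V$, so
$E\leq1.13+0.066<\bar E$. The jump at $\xi=1$ is harmless, because
$0.9e^{-1.25}<0.26$. It remains to check that
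\begin{equation}\label{eq:barrier}
\xi E-\gamma u>\bar E'(\xi)\,(v-u)\qquad\text{whenever }E=\bar E(\xi).
\end{equation}

On $[2,2.1]$ this reads $(3-\gamma)u>3v-\xi E$. The left side is at least
$2.928\cdot0.834^2>2$, and the right side is at most $3V-0.9\xi\leq1.95$.

On $(1,2]$ it follows from
\[
u\Big(1-\frac{0.348}{\xi E}\Big)>V-1.2,
\]
which is verified in the table.
\[
\begin{array}{c|c|c|c}
\xi&\text{bounds used}&\text{left side}&\text{right side}\\\hline
(1,1.2]&0.257\leq E\leq0.31,\ u\leq0.228&\geq-0.082&\leq-0.11\\
{[1.2,1.75]}&\xi E\geq0.37&\geq0&<0\\
{[1.75,2]}&E\geq0.6,\ u\geq0.187&\geq0.12&\leq0.05
\end{array}
\]

On $[\delta,1]$ the bound $E\leq0.26$ gives $u\leq0.1821$, $\gamma u\leq0.053$
and $0.81\leq\dot x\leq1.07$. Since $\bar E\geq0.235$, it suffices that
\[
0.235\xi-0.053>(2\xi-1)\nu/10
\qquad\text{for }\xi\in[0,1],\ \nu\in[0.81,1.07].
\]
This is linear in $\xi$ and holds at $\xi=0$ and $\xi=1$. So
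\eqref{eq:barrier} holds, and the orbit reaches $q=0$ with $\dot x>0$ and
$E\leq0.26$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Choose a small loop around $O$ in its local unstable manifold, continuously in
$g\in[0,1/4]$. Carry each of its points along the flow to the second
intersection with $q=0$. By transversality, the resulting loops $C_g$ and the
points $p(g)$ are continuous in $g$.

For $g=0$ the system is invariant under rotations of $w$. Then $p(0)=0$, and
$C_0$ goes once around a circle of positive radius centred at $0$.

Since $\ep^2z=\beta-\ep\delta$, we have $\ep^2|z|\leq\sqrt{17}$ and
$|z|\geq64$. Lemma \ref{lem:gamma} gives $|I(-\delta)|>1.23$. So for $g=1/4$,
by Lemma \ref{lem:Ws},
\[
|p(g)-gJ_-(-\delta)|>1.23/4-0.047>0.26.
\]
Thus $p(g)$ is outside the disc which contains $C_g$ by Lemma \ref{lem:up}.
Lemma \ref{lem:wind} gives a homoclinic for some $g\in(0,1/4)$, and $G=aFg$.
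\end{proof}

\section{Dependence of the manifolds on the forcing}\label{sec:param}

From now on $b\neq0$ is fixed and $c=f$. Thus $x_F=1$, $v=\ep(1-x)$, and we
consider
\[
\ep=a/f\to0,\qquad0<\delta\leq3/4,\qquad0\leq g\leq e^{-1/(10\ep)}.
\]
All estimates are uniform in $\delta$ and $g$. We put $\ell=\ln(1/\ep)$. The
symbol $\Pi$ stands for $\ep^{-C}$, where $C$ depends only on $b$ and may change
from line to line. In particular $\Pi g\to0$.

We have $w_*=O(g)$ and $1-x_*=O(g^2/\ep)$. By \eqref{eq:gersh}, $O$ is a
saddle-focus with $\dim W^s=1$. Lemma \ref{lem:iso} applies with $m=1/2$. Put
\[
\Phi(x)=-x-\ln(1-x),\qquad H(x)=\exp\int_0^x\frac\lambda v,\qquad
\kappa=\Phi(-1)=0.3068\ldots
\]
Then $|H|=e^{\Phi/\ep}$ and $I(x)=I_0H(x)$, where $I_0=I(0)$. By Lemma
\ref{lem:gamma}, $|I(-\delta)|\geq1$ for small $\ep$. Since $\Phi(-3/4)<0.191$,
\begin{equation}\label{eq:I0}
e^{-0.191/\ep}\leq|I_0|\leq\int_{-\infty}^1\frac{dx}{v|H|}\leq\Pi.
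\end{equation}

\subsection{Fast and slow passages}

For $\ep=g=0$, orbits off the axis $w=0$ run from $(s,0)$ to $(-s,0)$ along the
spheres $x^2+r^2=s^2$. For small $\ep$, in bounded regions,
$\frac d{dt}(x^2+r^2)=O(\ep)$, and $\dot r=(x+o(1))r$ when $r\geq\ep^4$. We use
these two estimates where $r$ is below a small constant, and continuous
dependence on parameters elsewhere. This gives the following \emph{fast
passage}. The backward orbit of a point with $r=\ep^2$ and $x=-s\in[-2,-1/2]$
reaches a point with $r=\ep^2$ and $x=s+o(1)$ in time $O(\ell)$, and
$r\geq\ep^2$ in between.

In the tube $\mathcal T=\{-2\leq x\leq0.99,\ r\leq2\ep^2\}$ we have $\dot x>0$,
and orbits are graphs of solutions of
\begin{equation}\label{eq:tube}
\frac{dw}{dx}=\frac{\lambda w+g}v+N,\qquad
N=\frac{(\lambda w+g)u}{v(v-u)}.
\end{equation}
The first derivatives of $N$ with respect to $(w,g)\in\mathbb R^3$ are
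$O(\ep^{-2}(u+g^2))=O(\ep^2)$. The second derivatives are $O(\Pi)$. Hence, for
two solutions in $\mathcal T$ with the same $g$, Gronwall's inequality gives
\begin{equation}\label{eq:diff}
\frac{w_1(x)-w_2(x)}{H(x)}=(1+O(\ep^2))\,\frac{w_1(x')-w_2(x')}{H(x')}.
\end{equation}

\subsection{The unstable manifold}

\begin{lemma}\label{lem:cap}
Let $r_0=\ep^3$. There is $x_0=-1+o(1)$, independent of $g$, such that
\begin{equation}\label{eq:r0}
r_0/|H(x_0)|\sim2e^{-1}e^{-\kappa/\ep},
\end{equation}
and such that $W^u$ crosses the plane $x=x_0$ along a curve
$C_g=\{r=R(\phi,g)\}$, $\phi=\arg w$, with
\[
R(\phi,0)=r_0,\qquad|\partial_gR|\leq\Pi,\qquad|\partial_\phi R|\leq\Pi g.
\]
The cap of $W^u$ bounded by $C_g$ and the flat disc
$\Delta=\{x=x_0,\ r\leq R\}$ form a topological sphere. Its interior $\Omega$
lies in $\{x<1\}$ and contains a fixed neighbourhood of the origin. Backward
orbits from $C_g$ enter any fixed neighbourhood of $(1,0)$, and remain in it,
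after time $O(\ell)$.
\end{lemma}

\begin{proof}
In the variables $x-x_*$, $w-w_*$, system \eqref{eq:dev} is smooth in the
parameters $\ep$, $\lambda(x_*)$, $w_*$, also at $\ep=0$. By section
\ref{sec:prel}, the local unstable manifold is a $C^3$ graph over a disc
$|w-w_*|\leq\eta$ of fixed radius.

Let $g=0$. The manifold is rotationally symmetric. As in the fast passage, its
boundary circle follows the unit sphere, and in time $O(\ell)$ it shrinks to
radius $r_0$ at some $x_0=-1+o(1)$. Once $r$ has dropped below $\ep^2$, we have
$\dot x\sim2\ep$.

Over times $O(\ell)$ the $C^2$ norm of the flow, including its dependence on
$g$, is at most $\Pi$. The same then holds for the map from the boundary of the
local manifold to the plane $x=x_0$. This gives the bounds on $R$. Any earlier
intersection with this plane has $r\geq\ep^2$, so the cap meets $\Delta$ only
along $C_g$. The resulting sphere stays close to the unit sphere, varies
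continuously with $g$, and lies in $\{x\leq1\}$ by Lemma \ref{lem:iso}.

It remains to prove \eqref{eq:r0}. For $g=0$ put $y=1-x$, $s=u/y$ and
$n=y+s-2-\ep$. Direct calculation gives
\[
\dot y=y(s-\ep),\qquad\dot s=-s(y+n),\qquad
\frac d{dt}(yn)=\ep y\,\frac{\dot s}s.
\]
On the local manifold $y=u/(2+\ep)+O(r^3)$, so $n=O(r)$, and $r$ grows at a
rate close to $1$. On the rest of the cap $y$ is bounded below. It follows that
$\int|y+n|\,dt=O(\ell)$ over the cap, and then, from the last identity, that
$n=O(\ep\ell)$. At $x_0$ we therefore have
\[
yn=\ep\int(2+\ep-s+n)\,d\ln s=\ep\Big(2\ln\frac s2+2+O(\ep\ell^2)\Big).
\]
There $y=2+O(\ep\ell)$ and $s=r_0^2/y$. Hence
$x_0=-1+2\ep(\ln(2/r_0)-1)+o(\ep)$. Since $\Phi'(-1)=-1/2$, we get
$\Phi(x_0)/\ep=\kappa/\ep-\ln(2/r_0)+1+o(1)$, which is \eqref{eq:r0}.
\end{proof}

\subsection{The stable manifold}

Let $w_-(x)$ be the solution of \eqref{eq:tube} with $w_-(-2)=0$. Since
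$\dot r\leq g$ for $x\leq0$, we have $|w_-|\leq\Pi g$ on $[-2,0]$.

\begin{lemma}\label{lem:D}
One branch of $W^s$ is unbounded in the past. The other, $S_g$, runs from $x=0$
to $O$ with $r\leq\Pi g$, and in $\mathcal T$ it is a graph $w_+(x)$. The
function $D(g)=w_+(0)-w_-(0)$ satisfies $D(0)=0$ and $D'(g)\sim-I_0$.
\end{lemma}

\begin{proof}
Let $x^0=1-e^{-\ep t}$. For a continuous real function $h$ on $[0,\infty)$ with
$\|h\|\leq\ep$, set
\[
\mathcal J[h](t)=\int_t^\infty\exp\Big(-\int_t^s\lambda(x^0+h)\Big)ds.
\]
The integrand is $O(e^{-\ep(s-t)})$, so $\mathcal J$ and its derivative in $h$
are bounded by $\Pi$. The pair $x=x^0+h$, $w=-g\mathcal J[h]$ solves
\eqref{eq:sys} provided that
\[
h(t)=-g^2\int_0^te^{-\ep(t-s)}|\mathcal J[h](s)|^2ds.
\]
The right side is a contraction. Its fixed point satisfies $\|h\|\leq\Pi g^2$
and $\|\partial_gh\|\leq\Pi g$. By Lemma \ref{lem:iso}, applied to the limit
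set, the solution tends to $O$. This is $S_g$, and
\[
\partial_gw_+(0)=-J_+(0)+O(\Pi g^2).
\]
The same construction with $x^0=1+e^{-\ep t}$ gives an orbit in $W^s$ which
passes through $x=2$ and never meets $x=0$. This is the other branch, and it is
unbounded in the past by Lemma \ref{lem:iso}.

Along $w_-$ the first derivatives of $N$ are $O(\Pi g^2)$. Differentiating
\eqref{eq:tube} in $g$, we get $|\partial_gw_-|\leq\Pi$ and
\[
\partial_gw_-(0)=\int_{-2}^0\frac{dx}{vH}+O(\Pi g^2)
=J_-(0)+O\big(\Pi g^2+e^{-\Phi(-2)/\ep}\big).
\]
Since $g^2\leq e^{-0.2/\ep}$ and $\Phi(-2)>0.9$, all errors are $o(|I_0|)$ by
\eqref{eq:I0}.
\end{proof}

Define
\begin{equation}\label{eq:gbar}
\bar g=\frac{r_0}{|I_0H(x_0)|}\sim\frac{2e^{-1}e^{-\kappa/\ep}}{|I_0|}.
\end{equation}
By \eqref{eq:I0}, $\bar g\leq e^{-0.11/\ep}$, so $2\bar g$ is within our range of
$g$.

\begin{lemma}\label{lem:gap}
For $0<g\leq2\bar g$ the graph $w_+$ extends in $\mathcal T$ to $x_0$. Put
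$p(g)=w_+(x_0)$ and $\chi(g)=|p|-R(\arg p,g)$. Then $\chi(0+)=-r_0$ and
$\chi'\sim r_0/\bar g$. In particular $\chi$ has exactly one zero $g^*$, and
$g^*\sim\bar g$.
\end{lemma}

\begin{proof}
Let $\omega=(w_+-w_-)/H$. By \eqref{eq:diff} and Lemma \ref{lem:D},
$\omega\sim-gI_0$. So $|w_+|\leq3r_0$ on $[x_0,0]$, and the graph extends. We
have $d\omega/dx=H^{-1}\big(N(w_-+H\omega)-N(w_-)\big)$. Differentiating in $g$
and using the bounds on $N$ and $\partial_gw_-$, we get
\[
\Big|\frac d{dx}\partial_g\omega\Big|\leq O(\ep^2)|\partial_g\omega|+\Pi|\omega|.
\]
Thus $\partial_g\omega\sim-I_0$. Since $|I_0H(x_0)|=r_0/\bar g$ is exponentially
large, the contribution of $w_-$ is negligible, and
\[
p'\sim-I_0H(x_0),\qquad p\sim-gI_0H(x_0).
\]
It follows that $|p|'\sim r_0/\bar g$ and $(\arg p)'=O(1/g)$. By Lemma
\ref{lem:cap}, the derivative of $R(\arg p,g)$ is only $O(\Pi)$.
\end{proof}

\section{Proof of uniqueness of the Shil'nikov connection}\label{sec:unique}

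Lemma \ref{lem:gap} concerns only the first return of $W^u$. The next two lemmas
exclude all later intersections.

\begin{lemma}\label{lem:below}
For $0<g<g^*$ the point $O$ has no homoclinic orbit.
\end{lemma}

\begin{proof}
No orbit crosses the open disc $\Delta\setminus C_g$ twice. Indeed, all
crossings have the same direction, so between two of them the orbit would have
to meet the cap. This is impossible, because the cap is backward invariant.

By Lemma \ref{lem:D}, a homoclinic orbit must be $S_g$, which crosses the open
disc since $\chi(g)<0$. If it were contained in $W^u$, it would also pass through
$C_g$. Some nearby orbit would then cross the open disc twice.
\end{proof}

\begin{lemma}\label{lem:above}
For $g^*<g\leq e^{-1/(10\ep)}$ the point $O$ has no homoclinic orbit.
\end{lemma}

\begin{proof}
Let $d=\min(1,g/g^*-1)$ and
\[
\mathcal U=\{x=0,\ |w-w_+(0)|\leq\ep d|D|\}\subset\Omega.
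\]
We show that the backward orbit of every point of $\mathcal U$ makes a loop and
returns to $\mathcal U$. Then $S_g$ visits $\mathcal U$ at arbitrarily large
negative times, and is not homoclinic. Unless stated otherwise, we follow orbits
backwards.

\emph{Step 1: the orbit misses $\Delta$.} By Lemma \ref{lem:D}, \eqref{eq:I0}
and \eqref{eq:gbar},
\begin{equation}\label{eq:Dsize}
\tfrac12e^{-\kappa/\ep}\leq|D|\leq\Pi e^{-1/(10\ep)}.
\end{equation}
By \eqref{eq:diff}, $w-w_-\sim DH$ along the orbit. So it reaches $r=\ep^2$ at
some $x=-s$, where
\begin{equation}\label{eq:exit}
|D|\sim\ep^2e^{-\Phi(-s)/\ep},\qquad0.51\leq s\leq1+o(1).
\end{equation}
Here we used $\Phi(-0.51)<0.1$.

If $g\leq2\bar g$, the orbit passes $x_0$ within $3\ep dr_0$ of $p(g)$, whereas
$\chi(g)\sim dr_0$. So it misses $\Delta$, and passes within distance $d$ of
$C_g$. If $g>2\bar g$, then $d\geq1/2$. In that case, if the orbit reaches $x_0$
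in $\mathcal T$, it does so with $r\geq(2-o(1))r_0$, and again misses $\Delta$.

The fast passage now takes the orbit to $x=s+o(1)$, $r=\ep^2$. After that,
$r\leq\ep^2$ for as long as $x\geq1/2$. All this time the orbit remains in
$\Omega$, because the cap without its boundary is locally invariant. In
particular $x<1$. If $x\geq1/2$ held forever, the orbit would tend to $O$ by
Lemma \ref{lem:iso}, and so would meet the cap. Hence it reaches $x=1/2$, and by
\eqref{eq:diff} it continues in $\mathcal T$ to $x=0$.

Let $\rho$ be its distance from $w_+(0)$ on arrival. We must prove that
$\rho\leq\ep d|D|$.

\emph{Step 2: the case $s\leq0.98$.} By \eqref{eq:exit}, the ratio $g/g^*$ is
large, so $d=1$. By \eqref{eq:diff}, $\rho\leq e^{-(\Phi(s)-o(1))/\ep}$. The
difference
\[
\Phi(s)-\Phi(-s)=\int_0^s\frac{2\sigma^2}{1-\sigma^2}\,d\sigma
\]
is bounded away from zero, so \eqref{eq:exit} gives the claim.

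\emph{Step 3: the case $s>0.98$.} Let $T$ be the duration of the first stay of
the orbit in $\{x\geq1/2,\ r\leq1/10\}$. This stay ends at $x=1/2$. The quantity
$1-x$ grows at most at the exponential rate $\ep$, from at most $0.021$ to $1/2$.
So $T\geq3/\ep$. We claim that also
\begin{equation}\label{eq:T}
T\geq10\ln(1/d)-O(\ell).
\end{equation}
This is trivial if $g>2\bar g$. Otherwise fix a ball about $(1,0)$, of radius
$\eta\leq1/10$, in which the Jacobian of the reversed field has logarithmic norm
at most $1/10$. This is possible because at the centre that norm equals $\ep$.
Compare our orbit with the orbit of the nearby point of $C_g$ from Step 1. After
time $O(\ell)$ the latter stays within $\eta/2$ of the centre, and the two are at
most $\Pi d$ apart. If $\Pi d\geq\eta/2$, then \eqref{eq:T} is trivial. If not,
our orbit stays in the ball for time at least $10\ln(\eta/(2\Pi d))$. This proves
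\eqref{eq:T}. Averaging the two bounds gives
\[
T\geq\frac3{2\ep}+5\ln\frac1d-O(\ell).
\]

Now start our orbit and $S_g$ simultaneously on $x=1/2$, and follow them forwards
for time $T$. Their difference $(\hat x,\hat w)$ satisfies $\hat x(0)=0$. Since
$r\leq\Pi g$ on $S_g$,
\[
\frac d{dt}|\hat w|\geq\tfrac12|\hat w|-\Pi g|\hat x|,\qquad
\frac d{dt}|\hat x|\leq\tfrac15|\hat w|.
\]
So the cone $|\hat x|\leq|\hat w|$ is preserved, and $|\hat w|$ grows at a rate
of at least $1/3$. As $|\hat w(T)|\leq1$, we get $|\hat w(0)|\leq e^{-T/3}$. By
\eqref{eq:diff} and \eqref{eq:Dsize},
\[
\rho\leq e^{-T/3}\leq\Pi d\,e^{-1/(2\ep)}\leq\ep d|D|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Choose $K$ so that the preceding lemmas hold for $\ep\leq1/K$. At $g=g^*$ we
have $p(g)\in C_g$, so $S_g$ is homoclinic. Lemmas \ref{lem:below} and
\ref{lem:above} exclude all other $g\in(0,e^{-1/(10\ep)}]$. Finally,
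$G^*=f^2g^*\sim f^2\bar g$. Substituting $e^{-\kappa}=2/e$ and
$|I_0|=\ep^{-1}e^{1/\ep}|(\beta/\ep)^{-z}\Gamma(z)|$ into \eqref{eq:gbar} gives
\eqref{eq:Gstar}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:J}]
The substitution $1+\ep s=e^{-\ep t}$ gives
\[
J_-=\int_0^\infty k\,ds,\qquad J_+=\int_{-L}^0k\,ds,\qquad
k=(1+\ep s)^{z-1}e^{-\beta(L-q)s}.
\]
Differentiation in $x$ multiplies $k$ by $\beta s$. Put $B=\beta-\ep\delta$ and
$P(s)=s/(1+\ep s)$. Since $\ln(1+\ep s)=\ep s-\ep^2\int_0^sP$,
\begin{equation}\label{eq:k}
k=\frac1{1+\ep s}\exp\Big(\lambda s-B\int_0^sP\Big)
=\exp\Big((\lambda-\ep)s-(B-\ep^2)\int_0^sP\Big).
\end{equation}
Let $e^{i\theta}=(3+4i)/5$, so $\theta=0.927\ldots$ Both $B$ and $B-\ep^2$ have
the form $B'=B_1+4i$ with $11/16\leq B_1\leq1$. Checking endpoints, we find
\begin{equation}\label{eq:angle}
\re(B'e^{-i\phi})\geq
\begin{cases}3.56,&\theta\leq\phi\leq2\theta,\\11/16,&0\leq\phi\leq2\theta.
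\end{cases}
\end{equation}

For $J_-$ we rotate the contour to the ray $s=te^{-i\theta}$. This is allowed
because $\re(\beta s)\geq|s|$ in the sector swept. On the ray,
$\arg(P\,ds)\in[-2\theta,-\theta]$, and $\re(\lambda s)\leq-3.8|q|t$ for
$q\leq0$. Define $\tau$ and $\Lambda$, both zero at $t=0$, by
$d\tau=dt/|1+\ep s|\leq dt$ and $d\Lambda=t\,d\tau$. Then
$\Lambda\geq\tau^2/2$, and the first form in \eqref{eq:k} gives
\[
|k|\,dt\leq e^{-3.8|q|t-3.56\Lambda}\,d\tau.
\]
Dropping either term in the exponent, we obtain
\[
|J_-|\leq\min\Big(\sqrt{\frac\pi{7.12}},\frac1{3.8|q|}\Big),\qquad
|J_-'|\leq\sqrt{17}\min\Big(\frac1{3.56},\frac1{(3.8q)^2}\Big).
\]
These imply the stated bounds.

For $J_+$ put $s=-\sigma$. Deform $[0,L]$ into the circular arc from $0$ to $L$
on which $\sigma/(1-\ep\sigma)=-P$ has argument $-\theta$. The integrand tends to
zero at $\sigma=L$, since $\re z>1$. Let $t$ be arc length. The arc has curvature
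$\mu=1.6\ep\leq0.4$, and $\arg d\sigma=-\theta+\mu t$. Thus
$\arg(P\,ds)=-2\theta+\mu t$ lies in $[-2\theta,0]$, and lies in
$[-2\theta,-\theta]$ for $t\leq2.3$. From $ds=dP/(1-\ep P)^2$ and $\re P\leq0$ we
get $|P|\geq t$. For $q\geq0$, using $\re(\beta\sigma)\geq0$, we have
\[
\re\big((\lambda-\ep)s\big)\leq1.25\re\sigma,\qquad
\frac{d\re\sigma}{dt}=\cos(\theta-\mu t)\leq\min(1,\ 0.6+0.32t).
\]
By \eqref{eq:angle} and the second form in \eqref{eq:k},
\[
|k|\leq e^{0.75t-1.58t^2}\qquad\text{for }t\leq2.3.
\]
Beyond $t=2.3$ our bound on the exponent has derivative at most
$1.25-\frac{11}{16}t<-0.33$. So there $|k|\leq0.00132\,e^{-0.33(t-2.3)}$. This
tail contributes at most $0.004$ to $\int|k|\,dt$, and at most $0.0214$ to
$\int t|k|\,dt$. Completing the square,
\[
M:=\int_0^\infty e^{0.75t-1.58t^2}dt
\leq e^{0.0891}\Big(\frac12\sqrt{\frac\pi{1.58}}+0.2374\Big)<1.031.
\]
Also $\int_0^\infty te^{0.75t-1.58t^2}dt=(1+0.75M)/3.16<0.5612$. Since
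$|s|\leq t$, we conclude that $|J_+|\leq1.035$ and
$|J_+'|\leq\sqrt{17}\cdot0.5826<2.41$.
\end{proof}

\end{document}
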